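\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KLS}{K_{\mathrm{LS}}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}
\newtheorem{example}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}
\title{A Heat-Flow Proof of Sharp Small-Volume Isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_{\inf}$ be the infimum of the isoperimetric profiles of the powers of a
weighted Riemannian manifold satisfying $\mathrm{CD}(0,\infty)$, and let $\KLS$
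be its log-Sobolev constant. L.~Yu recently proved that
\[
\lim_{a\downarrow0}\frac{I_{\inf}(a)}{a\sqrt{2\ln(1/a)}}=\sqrt{\KLS}.
\]
We give a short proof of both halves of this identity. It needs no isoperimetric
minimizers, no concavity of the profile and no large-deviation theorem. The lower
bound comes from one differentiation along the heat flow and Jensen's inequality.
The upper bound comes from the law of large numbers and uses no curvature
assumption. The proof also covers nonsmooth densities and negative curvature
lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Our setting is described by two conditions.

\begin{condition}[Smoothness]\label{cond:smooth}
$(\M,g)$ is a smooth, complete, connected Riemannian manifold of positive
dimension, with distance $d$, and $\nu=e^{-V}\mathrm{vol}$ is a probability
measure with $V\in C^{2}(\M)$.
\end{condition}

\begin{condition}[Convexity]\label{cond:convex}
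$\mathrm{Ric}_{V}:=\mathrm{Ric}_{g}+\mathrm{Hess}_{g}V\ge0$; that is,
$\mathrm{CD}(0,\infty)$ holds.
\end{condition}

Give $\M^{n}$ the Riemannian product distance $d_{n}$ and the measure
$\nu_{n}:=\nu^{\otimes n}$. Both conditions pass to this product. For a Borel set
$A\subseteq\M^{n}$, let $A^{r}$ be the union of the closed balls of radius $r$
centered in $A$, and put
\[
\nu_{n}^{+}(A):=\liminf_{r\downarrow0}\frac{\nu_{n}(A^{r})-\nu_{n}(A)}{r}.
\]
The isoperimetric profile of $\M^n$ and its dimension-free version are
\[
I_{n}(a):=\inf\{\nu_{n}^{+}(A):\nu_{n}(A)=a\},\qquad
I_{\inf}(a):=\inf_{n\ge1}I_{n}(a).
\]

\begin{defn}
For a probability measure $Q=\rho\,\nu_{n}$ with $\sqrt{\rho}$ bounded and
Lipschitz, the relative entropy and the Fisher information are
\[
D(Q\|\nu_{n}):=\int\rho\ln\rho\dd\nu_{n},\qquad
I(Q\|\nu_{n}):=4\int|\nabla\sqrt{\rho}|^{2}\dd\nu_{n}.
\]
The \emph{log-Sobolev constant} $\KLS\in[0,\infty)$ is the infimum of
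$I(\mu\|\nu)/(2D(\mu\|\nu))$ over such measures $\mu\ne\nu$ on $\M$.
\end{defn}

Allowing all $\sqrt{\rho}\in W^{1,2}(\M,d,\nu)$, as in \cite{Yu26}, gives the same
constant. Indeed, bounded Lipschitz functions are dense in energy \cite{AGS}, and
the entropy is lower semicontinuous by Fatou's lemma.

Yu \cite{Yu25} compared $\KLS$ with
$K_{\mathrm{IS}}^{-}:=\liminf_{a\downarrow0}I_{\inf}(a)^{2}/(2a^{2}\ln(1/a))$,
and proved in \cite{Yu26} that the two are equal. His lower bound on $I_{\inf}$
starts from an isoperimetric minimizer and a growth estimate for its enlargements
\cite[Theorem~12]{Yu25}. His upper bound combines the large-deviation theorem
\cite[Theorem~1]{Yu25} with the concavity of $I_{n}$. Both halves thus depend on
the existence and regularity theory for minimizers. Our aim is to prove the
identity without any of these results.

We begin with an inequality that holds in every dimension.

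\begin{theorem}\label{thm:finite}
Assume Conditions \ref{cond:smooth} and \ref{cond:convex}. For all $n\ge1$,
$a\in(0,1)$ and $t\in(0,1]$,
\begin{equation}\label{eq:finite}
\frac{I_{n}(a)}{a}\ge\sqrt{c_{t}\ln\frac1a}-\frac{2}{t},
\qquad\text{where}\quad c_{t}:=\frac{2\KLS}{(1+t)^{2}+2t\KLS}.
\end{equation}
\end{theorem}

Together with a direct construction of sets, this gives the main theorem of
\cite{Yu26}.

\begin{theorem}[Small-Volume Isoperimetry]\label{thm:main}
Under Conditions \ref{cond:smooth} and \ref{cond:convex},
\begin{equation}\label{eq:main}
\lim_{a\downarrow0}\frac{I_{\inf}(a)}{a\sqrt{2\ln(1/a)}}=\sqrt{\KLS}.
\end{equation}
In particular, $K_{\mathrm{IS}}^{-}=\KLS$.
\end{theorem}

The proof uses three textbook results, each stated where it is needed:
tensorization of the log-Sobolev inequality, the Bakry--\'Emery gradient bounds,
and the coarea inequality. It also works when $\mathrm{Ric}_{V}$ is only bounded
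below; see Remark~\ref{rem:negative}.

The use of the heat flow to pass from a log-Sobolev inequality to isoperimetry, up
to a numerical factor, is due to Ledoux \cite{Led94} and Bakry and Ledoux
\cite{BL}; see \cite{CCZ} for a recent discrete version. Lemma~\ref{lem:smooth}
below is a variant of the integrated form of the local Bobkov inequality of
\cite{BL}. The Lipschitz bound in it is Hamilton's estimate \cite{Ham}, which
Ledoux applied to isoperimetry in \cite{Led11}. Lemma~\ref{lem:tilt} is a
Herbst-type argument. Its exponential tilt and its use of Jensen's inequality
follow the idea of \cite[Lemma~2.1]{Yu26}, where the distance to a minimizer takes
the place of the heat flow. The level sets in Section~\ref{sec:main} are the
typical sets of \cite{Yu25}. What we add is a way of combining these ideas that
keeps the sharp constant, and an elementary substitute for the concavity of the
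profile (Lemma~\ref{lem:volume}).

Smoothness of the density can be removed by a limiting argument.

\begin{theorem}[Nonsmooth Densities]\label{thm:nonsmooth}
Let $\nu$ be a probability measure on $\M$ with a locally bounded density. Suppose
that $\nu$ is a total-variation limit of measures $\nu^{(j)}$ on $(\M,g)$ that
satisfy Conditions \ref{cond:smooth} and \ref{cond:convex}. Then \eqref{eq:finite}
and \eqref{eq:main} hold for $\nu$.
\end{theorem}

This includes the nonsmooth case of \eqref{eq:main} in \cite{Yu26}. There the
densities $p_{j}$ of $\nu^{(j)}$ and $p$ of $\nu$ satisfy $p_{j}\ge(1-1/j)p$,
which gives $\|p_{j}-p\|_{1}\le2/j$ and $p\le2p_{2}$.

\begin{example}[Log-Concave Measures]
A log-concave probability density on $\mathbb{R}^{k}$ is bounded. Its Gaussian
convolutions are smooth, positive and log-concave, and they converge to it in
$L^{1}$. Hence \eqref{eq:main} holds for every such density, whatever its support.
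\end{example}

Remark~\ref{rem:moderate} explains how the moderate-deviation principle of
\cite{Yu26} follows. We do not treat the statements of \cite{Yu26} on nonlinear
log-Sobolev inequalities, and the error term in \eqref{eq:finite} is larger than
the one obtained there.

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Fix $n$ and $t$. In this section all integrals without an indicated measure are
taken with respect to $\nu_{n}$.

Let $\mathcal{L}$ be the weighted Laplacian of $(\M^{n},\nu_{n})$ and
$P_{s}=e^{s\mathcal{L}}$ its Markov semigroup, which preserves $\nu_n$. Under
Conditions \ref{cond:smooth} and \ref{cond:convex}, every bounded Lipschitz $f$
with $\inf f>0$ satisfies
\begin{equation}\label{eq:BE}
|\nabla P_{s}f|\le P_{s}|\nabla f|,\qquad
s\,\frac{|\nabla P_{s}f|^{2}}{P_{s}f}\le P_{s}(f\ln f)-P_{s}f\,\ln P_{s}f;
\end{equation}
see \cite[Theorems 3.2.4 and 5.5.2]{BGL} or \cite[Section 2.3]{Wang}. Define
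\[
\Psi(x):=\int_{0}^{x}\sqrt{\ln(1/y)}\dd y,\qquad x\in[0,1].
\]
Then $\Psi(x)\ge x\sqrt{\ln(1/x)}$, $\Psi(0)=0$ and $\Psi(1)=\sqrt{\pi}/2<1$.

We bound the integral $\int we^{-w^{2}}$, where $e^{-w^{2}}=P_{t}f$, from both
sides. The upper bound uses the curvature condition.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $f:\M^{n}\to[\varepsilon,1-\varepsilon]$ be Lipschitz, with $\varepsilon>0$,
and let $w:=\sqrt{\ln(1/P_{t}f)}$. Then $|\nabla w|\le1/(2\sqrt{t})$ and
\[
\int e^{-w^{2}}=\int f,\qquad
\int we^{-w^{2}}\le\int\Psi(f)+\sqrt{t}\int|\nabla f|.
\]
\end{lemma}

\begin{proof}
Put $u_{s}:=P_{s}f\in[\varepsilon,1-\varepsilon]$ and $w_{s}:=\Psi'(u_{s})$, so
that $u_{s}=e^{-w_{s}^{2}}$ and $\int u_s=\int f$. Since $f\ln f\le0$, the second
inequality in \eqref{eq:BE} gives $\sqrt{s}\,|\nabla u_{s}|\le u_{s}w_{s}$. As
$\nabla u_{s}=-2u_{s}w_{s}\nabla w_{s}$, this says that
$|\nabla w_{s}|\le1/(2\sqrt{s})$. The function $\Psi$ is smooth on
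$[\varepsilon,1-\varepsilon]$, so for $s>0$,
\[
\frac{\mathrm{d}}{\mathrm{d}s}\int\Psi(u_{s})=\int w_{s}\,\mathcal{L}u_{s}
=-\int\langle\nabla w_{s},\nabla u_{s}\rangle
\le\frac{1}{2\sqrt{s}}\int|\nabla f|,
\]
where the last step uses the first inequality in \eqref{eq:BE}. Integrate over
$0<s<t$ and use $\Psi(u_{t})\ge we^{-w^{2}}$.
\end{proof}

The lower bound uses only the log-Sobolev inequality. By tensorization
\cite[Proposition 5.2.7]{BGL}, it holds on $\M^{n}$ with the same constant:
\begin{equation}\label{eq:LSI}
2\KLS\,D(Q\|\nu_{n})\le I(Q\|\nu_{n}).
\end{equation}

\begin{lemma}[Tilting]\label{lem:tilt}
Let $w\ge0$ be bounded and Lipschitz on $\M^n$, with $|\nabla w|\le1/(2\sqrt{t})$,
and let $a:=\int e^{-w^{2}}$. Then
\[
\frac1a\int we^{-w^{2}}\ge\sqrt{tc_{t}\ln\frac1a}-\frac{1}{\sqrt{t}}.
\]
\end{lemma}

\begin{proof}
Let $Q:=Z^{-1}e^{-(1+t)w^{2}}\nu_{n}$, with $Z$ the normalizing constant, and let
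$m:=\E_{Q}w^{2}$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
e^{tm}\le\E_{Q}e^{tw^{2}}=a/Z.
\end{equation}
Therefore
\begin{align*}
D(Q\|\nu_{n})&=-(1+t)m-\ln Z\ge\ln(1/a)-m,\\
I(Q\|\nu_{n})&=4(1+t)^{2}\,\E_{Q}\bigl[w^{2}|\nabla w|^{2}\bigr]\le(1+t)^{2}m/t.
\end{align*}
Substituting these in \eqref{eq:LSI} yields $m\ge tc_{t}\ln(1/a)$. Next, since
$\sqrt{x_{+}}\le e^{x}$, we have pointwise
\[
\sqrt{m}-w\le\sqrt{(m-w^{2})_{+}}\le t^{-1/2}e^{t(m-w^{2})}.
\]
Integrate this against the probability measure $a^{-1}e^{-w^{2}}\nu_{n}$. The
right side integrates to $t^{-1/2}e^{tm}Z/a$, which is at most $t^{-1/2}$ by
\eqref{eq:jensen}.
\end{proof}

For $f$ as in Lemma~\ref{lem:smooth} and $a_{f}:=\int f$, the two lemmas give
\begin{equation}\label{eq:functional}
\sqrt{t}\int|\nabla f|+\int\Psi(f)\ge
a_{f}\Bigl(\sqrt{tc_{t}\ln(1/a_{f})}-\frac{1}{\sqrt{t}}\Bigr).
\end{equation}
Now let $\nu_{n}(A)=a$ and $\nu_{n}^{+}(A)<\infty$. The closure $\bar{A}$ lies in
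every $A^{r}$, so it also has measure $a$. For $0<r<1/2$, apply
\eqref{eq:functional} to
\[
f_{r}:=r+(1-2r)\bigl(1-d_{n}(\cdot,A)/r\bigr)_{+}.
\]
We have $\int|\nabla f_{r}|\le(\nu_{n}(A^{r})-a)/r$, and
$f_{r}\to\mathbf{1}_{\bar{A}}$ pointwise as $r\downarrow0$. By dominated
convergence,
\[
\sqrt{t}\,\nu_{n}^{+}(A)+a\Psi(1)\ge
a\Bigl(\sqrt{tc_{t}\ln(1/a)}-\frac{1}{\sqrt{t}}\Bigr).
\]
Dividing by $a\sqrt{t}$ and using $\Psi(1)/\sqrt{t}\le1/t$ proves
\eqref{eq:finite}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In \eqref{eq:finite}, take the infimum over $n$, let $a\downarrow0$, and then let
$t\downarrow0$. Since $c_{t}\to2\KLS$,
\begin{equation}\label{eq:lower}
\liminf_{a\downarrow0}\frac{I_{\inf}(a)}{a\sqrt{2\ln(1/a)}}\ge\sqrt{\KLS}.
\end{equation}

For the opposite inequality we use only that $\nu$ has a locally bounded density.
The next lemma turns any sufficiently small set into one of measure exactly $a$.
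We take a union of independent copies of the set, and then remove a small ball in
one further coordinate.

\begin{lemma}[Volume Adjustment]\label{lem:volume}
There are $\eta,C>0$, depending only on $(\M,g,\nu)$, such that for all
$a\in(0,1)$, all $n$, and all Borel $B\subseteq\M^{n}$ with
$0<\nu_{n}(B)\le\eta a$,
\[
\frac{I_{\inf}(a)}{a}\le\frac{\nu_{n}^{+}(B)}{\nu_{n}(B)}+C.
\]
\end{lemma}

\begin{proof}
Fix a point $o$ in the support of $\nu$ and let $v(R):=\nu\{d(o,\cdot)<R\}$.
Choose $R_{0}>0$ below the injectivity radius at $o$, so small that
$\eta:=v(R_{0})\le1/2$. By polar coordinates, $v$ is Lipschitz on
$(-\infty,R_{0}]$, say with constant $C/2$.

Let $b:=\nu_{n}(B)$ and $G(x):=1-(1-x)^{N}$, where $N$ is the least positive
integer for which $G(b)\ge a$. Each increase of $N$ adds at most $b$ to $G(b)$, so
$G(b)\le a+b\le(1+\eta)a$. Thus $1-\eta\le a/G(b)\le1$, and for some
$R\in[0,R_{0}]$ the set $E:=\{d(o,\cdot)\ge R\}$ has measure $a/G(b)$. As
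$\nu(E)\ge1/2$,
\[
\nu(E^{r})\le1-v(R-r)\le(1+Cr)\,\nu(E).
\]
The set
\[
A:=\{(\mathbf{x}^{1},\dots,\mathbf{x}^{N})\in(\M^{n})^{N}:
\mathbf{x}^{i}\in B\text{ for some }i\}\times E
\]
has measure $G(b)\nu(E)=a$. Its enlargement $A^{r}$ is contained in the set built
in the same way from $B^{r}$ and $E^{r}$. Since $G$ is concave and $G(0)=0$,
\[
\frac{\nu_{nN+1}(A^{r})}{a}\le\frac{G(\nu_{n}(B^{r}))}{G(b)}\cdot
\frac{\nu(E^{r})}{\nu(E)}\le\frac{\nu_{n}(B^{r})}{b}\,(1+Cr).
\]
Subtract $1$, divide by $r$, and take the lower limit as $r\downarrow0$.
\end{proof}

Let $\mu=\rho\nu\ne\nu$ be a probability measure with $\sqrt{\rho}$ bounded and
Lipschitz, and fix $0<\alpha<D(\mu\|\nu)$. Given $a\in(0,1)$, set
\[
n:=\Bigl\lceil\frac{\ln(1/a)}{\alpha}\Bigr\rceil,\qquad
F(\mathbf{x}):=\prod_{i=1}^{n}\rho(x_{i}),\qquad s_{0}:=\frac{1}{\eta a}.
\]
The function $F$ is bounded and Lipschitz. The coarea inequality \cite{BH} and the
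Cauchy--Schwarz inequality give
\begin{equation}\label{eq:coarea}
\int_{0}^{\infty}\nu_{n}^{+}\{F>s\}\dd s\le\int|\nabla F|\dd\nu_{n}
\le2\Bigl(\int|\nabla\sqrt{F}|^{2}\dd\nu_{n}\Bigr)^{1/2}=\sqrt{nI(\mu\|\nu)}.
\end{equation}
(The first step is Fatou's lemma: if $F_{r}(\mathbf{x})$ is the supremum of $F$ on
the closed $r$-ball about $\mathbf{x}$, then $\{F>s\}^{r}=\{F_{r}>s\}$ and
$(F_{r}-F)/r\to|\nabla F|$ boundedly and almost everywhere.)

For $s\ge s_{0}$, Markov's inequality gives $\nu_{n}\{F>s\}\le\eta a$. Hence, by
Lemma~\ref{lem:volume},
\[
\frac{I_{\inf}(a)}{a}\,\nu_{n}\{F>s\}\le\nu_{n}^{+}\{F>s\}+C\nu_{n}\{F>s\}.
\]
Integrating over $s\ge s_{0}$ and using \eqref{eq:coarea}, we obtain
\begin{equation}\label{eq:level}
\frac{I_{\inf}(a)}{a}\int(F-s_{0})_{+}\dd\nu_{n}\le\sqrt{nI(\mu\|\nu)}+C.
\end{equation}
Let $a\downarrow0$. By the law of large numbers, $\frac1n\ln F\to D(\mu\|\nu)$ in
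$\mu^{\otimes n}$-probability, whereas $\frac1n\ln s_{0}\to\alpha<D(\mu\|\nu)$.
Therefore
\[
\int(F-s_{0})_{+}\dd\nu_{n}=\int(1-s_{0}/F)_{+}\dd\mu^{\otimes n}\longrightarrow1,
\]
and \eqref{eq:level} gives
\[
\limsup_{a\downarrow0}\frac{I_{\inf}(a)}{a\sqrt{2\ln(1/a)}}
\le\sqrt{\frac{I(\mu\|\nu)}{2\alpha}}.
\]
Let $\alpha\uparrow D(\mu\|\nu)$ and take the infimum over $\mu$. The right side
becomes $\sqrt{\KLS}$, also when $\KLS=0$. With \eqref{eq:lower}, this proves
\eqref{eq:main}. \qed

\begin{rem}[Negative curvature]\label{rem:negative}
Theorem~\ref{thm:main} remains true if Condition~\ref{cond:convex} is weakened to
$\mathrm{Ric}_{V}\ge-\kappa g$ with $\kappa>0$. By the same references, the first
bound in \eqref{eq:BE} then gains a factor $e^{\kappa s}$, and the factor $s$ in
the second becomes $\tau(s):=(1-e^{-2\kappa s})/(2\kappa)$. For $t<1/(2\kappa)$,
run the proof of Lemma~\ref{lem:smooth} up to the time $T$ at which $\tau(T)=t$.
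Since
\[
\int_{0}^{T}\frac{e^{\kappa s}\dd s}{2\sqrt{\tau(s)}}\le e^{3\kappa T}\sqrt{t}
=(1-2\kappa t)^{-3/2}\sqrt{t},
\]
we get \eqref{eq:finite} with its left side multiplied by $(1-2\kappa t)^{-3/2}$.
This still implies \eqref{eq:lower}.
\end{rem}

\begin{rem}[Moderate deviations]\label{rem:moderate}
In the smooth setting of \cite{Yu26}, each $I_{n}$ is concave on $(0,1)$
\cite[Theorem~1.8]{Mil}, so $I_{n}(a)/a$ is nonincreasing. If this fact is used in
place of Lemma~\ref{lem:volume}, then \eqref{eq:level} holds with $I_{n}$ instead
of $I_{\inf}$, with $\eta=1$ and $C=0$. As $I_{n}$ is nonincreasing in $n$, this
and \eqref{eq:finite} show that
$I_{n}(e^{-s_{n}})/(e^{-s_{n}}\sqrt{2s_{n}})\to\sqrt{\KLS}$ whenever
$s_{n}\to\infty$ and $s_{n}/n\to0$.
\end{rem}

\section{Proof of Theorem \ref{thm:nonsmooth}}

Conditions \ref{cond:smooth} and \ref{cond:convex} were needed only in
Lemma~\ref{lem:smooth}, so it suffices to prove \eqref{eq:functional} for $\nu$.
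Fix $n$, $t$ and a Lipschitz function $f:\M^{n}\to[\varepsilon,1-\varepsilon]$.
Let $w_{j}$ be given by Lemma~\ref{lem:smooth} for $(\nu^{(j)})^{\otimes n}$, so
that $|\nabla w_{j}|\le1/(2\sqrt{t})$ and $0\le w_{j}\le\sqrt{\ln(1/\varepsilon)}$.
All integrands in that lemma are bounded uniformly in $j$, and
$(\nu^{(j)})^{\otimes n}\to\nu_{n}$ in total variation. Hence, as $j\to\infty$,
\begin{align*}
\int e^{-w_{j}^{2}}\dd\nu_{n}&=\int f\dd\nu_{n}+o(1),\\
\int w_{j}e^{-w_{j}^{2}}\dd\nu_{n}&\le\int\Psi(f)\dd\nu_{n}
+\sqrt{t}\int|\nabla f|\dd\nu_{n}+o(1).
\end{align*}
Apply Lemma~\ref{lem:tilt} to $w_{j}$ and the measure $\nu_{n}$, with the
log-Sobolev constant of $\nu$, and let $j\to\infty$. This gives
\eqref{eq:functional}. \qed

\end{document}
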